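\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}

\title{ON NECESSARY AND SUFFICIENT CONDITIONS FOR THE CAUSAL PROPAGATION OF FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which Lorentz covariant field equations, of any order and spin and
in any dimension $N\ge 3$, propagate causally for all lower order couplings. The
answer is a rank condition on the principal symbol at a single null vector. When
it holds, there is a superenergy tensor satisfying the divergence condition of
Bergqvist and Senovilla, so that their conservation theorem has a converse. When
it fails, an arbitrarily weak smooth coupling lets the field appear from
vanishing data. For first order equations on an irreducible field the condition
reduces to counting generalized gradients, and it is equivalent to the existence
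of symmetric hyperbolic subsystems. We also prove the conservation theorem
without the dominant property, and give a causal equation for which no
dominant tensor quadratic in the undifferentiated field can be used.
\end{abstract}

The usual way of proving that a field propagates causally is to exhibit an
energy for it. Hawking and Ellis \cite{HE} showed that a conserved
energy-momentum tensor with the dominant energy condition vanishes on the Cauchy
development of a set on which it vanishes (see \cite{Ca} for a short proof and
\cite{Mi} for one without time functions). Bergqvist and Senovilla \cite{BS}
extended this to arbitrary fields by means of superenergy tensors \cite{S1}: it
is enough that some tensor built from the field has the dominant property and a
suitably bounded divergence. Their criterion is only sufficient. When it cannot
be verified, as happened in \cite{BS} for spin $3/2$, one does not know whether
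the method or the equation is at fault. They also asked how it is related to
symmetric hyperbolicity. In this letter we do three things. We remove the
dominant property from the conservation theorem. We prove a converse for all
Lorentz covariant equations, overdetermined or not, with causality required for
every lower order coupling. Finally, we list all the causal first order equations
for irreducible fields, and show that they are exactly the symmetrizable ones.

The closest earlier results either assume a symmetric hyperbolic form or
construct one for a given family. Geroch \cite{Ge} did the latter for the standard
physical fields, and Senovilla \cite{S2} for tensors whose exterior derivative and
divergence on one block of indices are prescribed. March and Weatherall \cite{MW}
recently showed that minimally coupled systems which are naturally symmetric
hyperbolic have the light cones as causal cones. For first order systems our rank
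condition is of the kind that Abalos and Reula \cite{Ab,AR} use to characterize
strong hyperbolicity in the presence of constraints. Our list is a Lorentzian
counterpart of Branson's classification of elliptic gradients \cite{Br}, with a
quite different answer. We borrow three techniques: Carleman estimates and the
passage from local to global uniqueness \cite{Ho}, the gluing of waves due to
Pli\'s and Cohen (see \cite[\S 8.9]{Ho}), and the algebra of conformal weights
\cite{CGH,SW}. What we need of them is derived below.

\smallskip

Let $(M,g)$ be a smooth time-oriented spacetime of dimension $N\ge3$ and signature
$(+,-,\dots,-)$, with an orientation and a spin structure where needed. No
causality condition is assumed, and the notation for causal sets is that of
\cite{HE}. Bars $|\cdot|$ denote auxiliary positive definite norms, and $c,C$ are
positive local constants. A tensor $T$ has the {\it dominant property} if it is
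non-negative on future-pointing causal vectors. The {\it divergence condition} of
\cite{BS} is
\begin{equation}
\nabla_{a_1}T^{a_1\dots a_m}v_{a_2}\dots v_{a_m}\le
h\,T^{a_1\dots a_m}v_{a_1}\dots v_{a_m}, \label{div}
\end{equation}
with $v$ a smooth future-pointing timelike field and $h$ continuous.

We first reduce causal propagation to a local question. Let $S$ be achronal,
$q\in D^+(S)$ and $\Omega=I^-(q)$. Then
\begin{equation}
\Omega\cap\partial I^+(S)\subset S. \label{bd}
\end{equation}
Indeed, take $x$ in this set and a past-inextendible timelike curve from $q$
through $x$. It meets $S$. It cannot do so to the past of $x$, since
$x\notin I^+(S)$. It cannot do so to the future of $x$, since then the open set
$I^-(S)$ would meet $I^+(S)$.

Call $x\in Z$ a {\it first point} of a set $Z$ if $t|_Z$ has a local minimum at
$x$ for some smooth function $t$ which has timelike gradient and increases to
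the future. We claim that {\it a relatively closed subset $Z$ of $\Omega$ which
lies in $\overline{I^+(S)}$ and has no first point is empty}. Fix a Riemannian
distance $d$. For $x\in\Omega$ let $2\rho(x)$ be the supremum of the radii $\le1$
for which the closed ball about $x$ is compact and lies in a convex normal
neighbourhood inside $\Omega$. The function $\rho$ is positive and continuous.
Given $x_i\in Z$, let $B_i$ be the closed ball of radius $\rho(x_i)$ about it and
$U_i\supset B_i$ such a neighbourhood, and let $y_i\in I^+(x_i,U_i)$. The
Lorentzian distance to $y_i$ within $U_i$ is continuous, and is smooth with
timelike gradient where it is positive. On $Z\cap B_i$ it has a positive maximum,
at $x_{i+1}$ say. As $x_{i+1}$ is not a first point,
$d(x_i,x_{i+1})=\rho(x_i)$. Choose $y_{i+1}\in I^+(x_{i+1},U_{i+1})$ on the
geodesic from $x_{i+1}$ to $y_i$, within distance $2^{-i}$ of $x_{i+1}$.
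Starting from any $x_0\in Z$ we get a past-directed timelike curve through
$q,y_0,y_1,\dots$. It lies in $I^+(Z)\subset I^+(S)$, so it avoids $S$. If it had a
past endpoint $z$, then $z\in\Omega$ and $x_i\to z$, so that
$d(x_i,x_{i+1})\to\rho(z)>0$, which is absurd. Thus it is past-inextendible,
contradicting $q\in D^+(S)$.

For a field $f$, let $\tilde f$ equal $f$ on $\Omega\cap I^+(S)$ and zero on the
rest of $\Omega$. If $f$ is $C^1$ and $f|_S=0$, then by (\ref{bd}) $\tilde f$ is
locally Lipschitz and $\nabla\tilde f=\widetilde{\nabla f}$ almost everywhere.
The point $q$ belongs to $S$ or to the closure of $\Omega\cap I^+(S)$. Hence, to
prove that a continuous field $\cA$ with $\cA|_S=0$ vanishes on
$\overline{D^+(S)}$, it suffices to show that the support $Z$ of $\tilde\cA$ has
no first point.

Suppose that $x$ is one, with function $t_1$ and $t_1(x)=0$. Take coordinates $z$
centred at $x$ and put $t=t_1+|z|^2$. Then
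\begin{equation}
Z\cap\{t\le\delta\}\subset\{|z|^2\le\delta\}\quad\mbox{near }x. \label{lens}
\end{equation}
Assume that near $x$ there is a $C^1$ vector field $J$, vanishing exactly where
$\cA$ does, such that
\begin{equation}
\omega_aJ^a\ge c|J|,\qquad \nabla_aJ^a\le C|J|, \label{cur}
\end{equation}
where $\omega$ is a continuous extension of $dt|_x$. After halving $c$ we may
take $\omega=dt$. Let $\chi=\max(\delta-t,0)\,e^{-\gamma t}$ with $\delta$ small.
By (\ref{lens}) $\chi\tilde J$ has compact support, and
$d\chi/dt\le-\gamma\chi$, so
\[
0=\int\nabla_a(\chi\tilde J^a)\le(C-\gamma c)\int\chi|\tilde J| .
\]
For large $\gamma$ this gives $\tilde J=0$ near $x$, contradicting $x\in Z$. We have
obtained the following

\smallskip

{\it Conservation theorem: Suppose that for every point and every
future-pointing timelike covector $\omega$ there, some local $C^1$ current $J$ with
the same zeros as $\cA$ satisfies (\ref{cur}). Then
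$\cA|_S=0\Longrightarrow\cA|_{\overline{D^+(S)}}=0$ for every achronal set $S$.}

\smallskip

The time reverse holds as well. The current may depend on $\omega$ and may be
spacelike. Taking $J^a=T^{ab\dots d}v_b\dots v_d$, we see that a $C^1$ tensor $T$
obeys the theorem if, for every $v$, it satisfies (\ref{div}) and locally
$|T|\le C\,T(v,\dots,v)$, {\it whatever the size of $C$}. If $T$ is dominant, then $J$
is causal and one $v$ serves for all $\omega$. This is the theorem of \cite{BS}. For
a perfect fluid and a unit $v$ one has
$T(v,v)=\varrho+(\varrho+p)((u\cdot v)^2-1)$. Thus all fluids with
$-\varrho\le p\le K\varrho$, $K\ge0$, are covered, whereas the dominant energy
condition needs $p\le\varrho$. Mere non-negativity of $T(v,v)$ is not enough, as
shown by $T^{ab}=f(t)e^ae^b$ in flat spacetime, with $f\ge0$ arbitrary and $e$
constant and orthogonal to $\partial_t$.

\smallskip

We now turn to the converse. Let $V$ and $W$ be finite-dimensional complex
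representations of ${\rm Spin}_0(1,N-1)$. A {\it covariant symbol} of order $r\ge1$
is a homogeneous polynomial $\sigma(\xi):V\to W$ of degree $r$ such that
$\sigma(R\xi)=R\sigma(\xi)R^{-1}$ for all $R$ in this group. It defines on each
spacetime the equations
\begin{equation}
\sigma(\nabla)A=BA, \label{eq}
\end{equation}
where the {\it coupling} $B$ is any smooth linear operator of order less than $r$.
Masses, potentials and non-minimal terms are all included in $B$. We call $\sigma$
{\it causal} if, on every spacetime, each $C^r$ field which satisfies
\begin{equation}
|\sigma(\nabla)A|\le h\sum_{j<r}|\nabla^jA| \label{ineq}
\end{equation}
with $h$ continuous, and has $A=\dots=\nabla^{r-1}A=0$ on an achronal set $S$,
vanishes on $\overline{D(S)}$. Taking differences, this implies uniqueness on
$\overline{D(S)}$ for all semilinear equations with symbol $\sigma$ and locally
Lipschitz nonlinearity.

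Fix future-pointing null vectors $l,n$ with $l\cdot n=1$, and write
$\sigma(l+\epsilon n)=\sigma_0+\epsilon\sigma_1+O(\epsilon^2)$. The decisive
condition is
\begin{equation}
\sigma_0A_0=0,\quad\sigma_0A_1+\sigma_1A_0=0\quad\Longrightarrow\quad A_0=0,
\label{rank}
\end{equation}
or equivalently
${\rm rank}\left(\begin{smallmatrix}\sigma_0&0\\ \sigma_1&\sigma_0
\end{smallmatrix}\right)=\dim V+{\rm rank}\,\sigma_0$.

Assume (\ref{rank}). It says that there is no polynomial $A(\epsilon)$ with
$A(0)\ne0$ and $\sigma(l+\epsilon n)A(\epsilon)=O(\epsilon^2)$. In the Smith normal
form of $\sigma(l+\epsilon n)$ over $\mathbb C[\epsilon]$, therefore, each column
carries a non-zero invariant factor not divisible by $\epsilon^2$. Boosts and
homogeneity show that the rank is unchanged when $\epsilon$ is multiplied by a
positive number, so these factors have no non-zero roots. Each is then $1$ or
$\epsilon$, and there is a polynomial $\tau$ with
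$\tau(\epsilon)\sigma(l+\epsilon n)=\epsilon\,1_V$.

Let $\xi$ have $s=n\cdot\xi\ne0$, and let $sw$ be its part orthogonal to $l$ and
$n$. The null rotation $R_w$ generated by
$\zeta\mapsto(n\cdot\zeta)w-(w\cdot\zeta)n$ fixes $n$ and sends $l$ to
$l+w-\frac12(w\cdot w)n$. Hence $\xi=sR_w(l+\epsilon n)$ with
$\epsilon=\xi\cdot\xi/2s^2$, and
\[
R_w\tau(\epsilon)R_w^{-1}\,\sigma(\xi)=\tfrac12s^{r-2}(\xi\cdot\xi)\,1_V .
\]
The generator is nilpotent in every representation, so $R_w^{\pm1}$ is polynomial
in $w$. Clearing denominators, $(n\cdot\xi)^{k_0}(\xi\cdot\xi)1_V$ is a polynomial
left multiple of $\sigma(\xi)$ for some $k_0$. By covariance the same holds for each
member of a basis $n_1,\dots,n_N$ of future-pointing null vectors. A monomial of
degree $k\ge Nk_0$ in the $n_i\cdot\xi$ is divisible by some $(n_i\cdot\xi)^{k_0}$.
Thus for all large $k$ there are homogeneous polynomials $\tau_\alpha$ of degree
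$k+2-r$ with
\begin{equation}
(\xi\cdot\xi)\,\xi^\alpha\,1_V=\tau_\alpha(\xi)\sigma(\xi),\qquad|\alpha|=k.
\label{fac}
\end{equation}

Next assume only (\ref{fac}), and increase $k$ so that $k+2-r=2\nu$ with $\nu$ a
non-negative integer. Put $P=\sigma(\nabla)$ and $\Box_0=g^{ab}\partial_a\partial_b$
in a chart. In an orthonormal frame on any spacetime, (\ref{fac}) gives
\begin{equation}
\Box_0\,\partial^\alpha=Q_\alpha P+L_\alpha,\qquad|\alpha|=k, \label{op}
\end{equation}
with smooth operators $Q_\alpha$ of order $2\nu$ and $L_\alpha$ of order $k+1$. For a
smooth solution of (\ref{eq}) put $U_j=\nabla^jA$ and $\cA=\{U_0,\dots,U_{k+1}\}$. As
$Q_\alpha B$ has order at most $k+1$, we get $|\Box U_j|\le C|\cA|$ for $j\le k$.
Using any smooth Hermitian metrics on the bundles, define
\[
T_{ab}=\sum_{j\le k}\Big[{\rm Re}\langle\nabla_aU_j,\nabla_bU_j\rangle
-\tfrac12g_{ab}\big(g^{cd}\langle\nabla_cU_j,\nabla_dU_j\rangle-|U_j|^2\big)\Big].
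\]
At each point this is a sum of Klein-Gordon tensors of unit mass. It is therefore
dominant, and $T(v,v)\ge c|\cA|^2$. By the Ricci identity,
$\nabla^aT_{ab}=\sum_j{\rm Re}\langle\Box U_j,\nabla_bU_j\rangle+O(|\cA|^2)
=O(|\cA|^2)$. So $T$ satisfies (\ref{div}), with $h$ independent of the solution.

The inequality (\ref{ineq}) cannot be differentiated, so for it we use norms of
negative order. Suppose that $x$ is a first point of the support of $\tilde A$, and
take $t$ as in (\ref{lens}). After rescaling $t$, use it as the time coordinate of
a chart in which $g^{ab}(x)$ is Minkowskian. Extend $g^{ab}$ from a small
neighbourhood of $x$ to $\mathbb R^N$, close to $g^{ab}(x)$ everywhere and constant
outside a compact set. Write $L_\gamma=e^{-\gamma t}Le^{\gamma t}$ for operators
and $A_\gamma=e^{-\gamma t}A$ for fields. Put $\Lambda=\gamma^2-\Delta$, with
$\Delta$ the Euclidean Laplacian, and $\|f\|_s=\|\Lambda^{s/2}f\|_{L^2}$. By
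Leibniz' rule and duality, an operator of total degree $m$ in $(\gamma,\partial)$,
whose coefficients have all derivatives bounded, is bounded from $\|\cdot\|_{s+m}$
to $\|\cdot\|_s$ for integer $s$, uniformly in $\gamma\ge1$.

The ordinary energy inequality for a scalar field, with multiplier
$e^{-2\gamma t}\nabla t$, reads $\gamma\|f\|_1\le C\|\Box_{0\gamma}f\|_0$ for
Schwartz functions $f$ and large $\gamma$. Apply it to $f=\Lambda^{-\nu}u$. The
commutator $[\Lambda^\nu,\Box_{0\gamma}]$ has degree $2\nu+1$, so
\[
\gamma\|u\|_{1-2\nu}\le C\|\Lambda^\nu\Box_{0\gamma}f\|_{-2\nu}
\le C\|\Box_{0\gamma}u\|_{-2\nu}+C\|u\|_{1-2\nu},
\]
and the last term can be absorbed. Now take $u=(\partial^\alpha A')_\gamma$ for a test
field $A'$ supported near $x$, and sum over $|\alpha|=k$. The sum of the
$\|u\|_{1-2\nu}$ is comparable to $\|A'_\gamma\|_{k+1-2\nu}=\|A'_\gamma\|_{r-1}$,
since $|i\xi+\gamma\,dt|^2=\gamma^2+|\xi|^2$. By (\ref{op}), the sum of the
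$\|\Box_{0\gamma}u\|_{-2\nu}$ is at most
$C\|(PA')_\gamma\|_0+C\|A'_\gamma\|_{r-1}$. Absorbing once more,
\begin{equation}
\gamma\sum_{j<r}\|e^{-\gamma t}\nabla^jA'\|_{L^2}\le
C\|e^{-\gamma t}PA'\|_{L^2}. \label{carl}
\end{equation}
By density this holds for all $A'\in H^r$ supported near $x$. The field $\tilde A$ is
locally in $H^r$ and satisfies (\ref{ineq}) almost everywhere. By (\ref{lens}) we
may take $A'=\chi(t)\tilde A$, where now $\chi$ is smooth, equal to $1$ for
$t\le\delta$ and to $0$ for $t\ge2\delta$. By (\ref{ineq}), the part of the right
side of (\ref{carl}) coming from $t\le\delta$ is absorbed by the left side, and
the rest is $O(e^{-\gamma\delta})$. Letting $\gamma\to\infty$ gives $\tilde A=0$
near $x$, a contradiction. The same applies to $D^-(S)$, so $\sigma$ is causal.

It remains to see what happens when (\ref{rank}) fails. We need smooth complex
functions $\phi$ and $a$ on $\mathbb R^2$, zero for $t\le0$, such that
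\begin{equation}
\partial_t^2\phi=a\,\partial_y\phi,\qquad\partial_y\phi\not\equiv0. \label{coh}
\end{equation}
Here is a version of the Pli\'s-Cohen construction. Put $t_j=2^{-j}$,
$\kappa_j=4^{j^2}$ and
\[
f_j=-16^j+4^j(t-t_j),\qquad g_j=-16^j-2^{4j-1}(t-t_j),
\]
so that $f_j'^2/\kappa_{j-1}=g_j'^2/\kappa_j\equiv b_j$. Let $\eta$ and $\beta$ be
smooth with values in $[0,1]$. Take $\eta=0$ below $\frac58$ and $\eta=1$ above
$\frac34$, and take $\beta$ supported in $(\frac38,\frac54)$ and equal to $1$ on
$[\frac7{16},\frac98]$. For a large $j_0$ define
\[
\phi=\sum_{j\ge j_0}\beta(t/t_j)\,e^{i\kappa_jy+\psi_j(t)},\qquad
\psi_j=\eta(t/t_j)\,g_j+\big(1-\eta(t/t_j)\big)f_{j+1},
\]
with $\beta$ replaced by $1$ in the first term when $t\ge t_{j_0}$. For
$\frac38\le t/t_j\le\frac54$ we have $\psi_j\le-16^j/2$ and
$|\psi_j^{(m)}|\le C_m^j$. Hence $\phi$ is smooth and zero for $t\le0$. There are
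three kinds of region.

For $t\ge\frac34t_{j_0}$ we take $a=-ib_{j_0}$. For $\frac58\le t/t_j\le\frac34$ only
the $j$th term is present, and $a=(\psi_j''+\psi_j'^2)/i\kappa_j$ has $m$th
derivatives $O(C_m^j/\kappa_j)$. For $|t-t_j|\le t_j/4$, $j>j_0$, only the terms
$j-1$ and $j$ are present, with $\psi_{j-1}=f_j$ and $\psi_j=g_j$. Without their
cut-offs both solve (\ref{coh}) with $a=-ib_j$. So the error
$e=\partial_t^2\phi+ib_j\partial_y\phi$ is zero for $|t-t_j|\le t_j/8$, and elsewhere
it involves only the smaller of the two exponentials. For $|t-t_j|\ge t_j/16$ the
ratio of the smaller to the larger is at most $\exp(-2^{j-4})$. There
$\partial_y\phi\neq0$, and the $m$th derivatives of $e/\partial_y\phi$ are
$O(\exp(C_mj^2-2^{j-4}))$. We take $a=-ib_j+e/\partial_y\phi$, the quotient being
read as zero for $|t-t_j|\le t_j/8$. These definitions fit together smoothly, since
$a=\partial_t^2\phi/\partial_y\phi$ near the ends of each region. All derivatives
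of $a$ tend to zero uniformly as $t\downarrow0$, which proves (\ref{coh}). By
increasing $j_0$, $a$ can be made as small as we please in any $C^m$ norm.

Now let $A_0\ne0$ and $A_1$ solve the two equations in (\ref{rank}). Choose a linear
form $\theta$ with $\theta(A_0)=1$. Subtracting a multiple of $A_0$ from $A_1$, we may
assume $\theta(A_1)=0$. The two equations give
\[
\sigma\big(Yl+X(l+n)\big)(YA_0+XA_1)=X^2\,G(X,Y)
\]
for a $W$-valued polynomial $G$ of degree $r-1$. In flat spacetime put
$t=(l+n)\cdot x$, $y=l\cdot x$ and $A=\partial_y\phi\,A_0+\partial_t\phi\,A_1$. Then
\[
\sigma(\partial)A=G(\partial_t,\partial_y)\,\partial_t^2\phi
=G(\partial_t,\partial_y)\big(a\,\theta(A)\big).
\]
This is an equation of the form (\ref{eq}). Its solution $A$ is zero for $t\le0$ but
not identically zero.

In the following statement we have thus shown that (c) implies (d), that (d)
implies (a) and (e), and that (b) implies (c). Clearly (a) implies (b), and so
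does (e) by the conservation theorem.

\smallskip

{\it Causality criterion: For a covariant symbol $\sigma$ of any order, in any
dimension $N\ge3$, the following are equivalent.

(a) $\sigma$ is causal.

(b) In flat spacetime, for every coupling $B$, a smooth solution of (\ref{eq}) that
vanishes to the past of a spacelike hyperplane vanishes identically.

(c) The rank condition (\ref{rank}) holds.

(d) The factorization (\ref{fac}) holds for some $k$.

(e) There is a $k$ such that, for every spacetime and every $B$, some dominant tensor
quadratic in $\cA=\{A,\dots,\nabla^{k+1}A\}$ and vanishing only where $\cA$ does
satisfies (\ref{div}) for all smooth solutions of (\ref{eq}).}

\smallskip

The implication from (b) to (e) is the converse of the theorem of \cite{BS}. Once
derivatives of the field are admitted, the superenergy method misses no covariant
equation that is causal for all couplings.

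The criterion can be solved completely when $r=1$ and $V$ is irreducible, with
highest weight $\lambda$. Let $E=\mathbb C^N$ be complexified Minkowski space. We
recall some standard facts \cite{Br,CGH}. The product
$E\otimes V=V_1\oplus\dots\oplus V_p$ has no repeated irreducible summands, and
their highest weights are among $\lambda\pm\varepsilon_j$ and $\lambda$. With $\Pi_i$
the projections, the $\Pi_i\nabla A$ are the {\it generalized gradients} of $A$. The
first one, of weight $\lambda+\varepsilon_1$, is the {\it twistor} gradient. By
Schur's lemma every first order covariant symbol is equivalent to
$\sigma(\xi)A=\sum_{i\in\cI}\Pi_i(\xi\otimes A)$ for a set $\cI$ of imposed gradients.
We denote its complement by $\cI'$.

Fix a future-pointing unit timelike $v$. Take $e_1=v$, and let $e_2,\dots,e_N$ be $i$
times an orthonormal spatial basis, so that $e_a\cdot e_b=\delta_{ab}$. Give $E$ and
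$V$ Hermitian products, antilinear in the first slot, invariant under the compact
group ${\rm Spin}(N)$ of this basis. Choose $l+n=\sqrt2\,v$, so that the conjugation
fixing the $e_a$ exchanges $l$ and $n$. Order the weights so that $l$ has weight
$\varepsilon_1$, and let $A_\lambda\in V$ be a unit highest weight vector. For an
endomorphism $X$ of $E\otimes V$ write
\[
X(e_b\otimes A)=\sum_ae_a\otimes X_{ab}A,\qquad X^t_{ab}=X_{ba},\qquad
X(\xi,\zeta)=\xi^a\zeta^bX_{ab}.
\]
Let $\Sigma_{ab}$ be the action on $V$ of the generator
$e_c\mapsto\delta_{bc}e_a-\delta_{ac}e_b$. The operator $\Gamma_{ab}=-\Sigma_{ab}$
acts on $V_i$ as a real number $w_i$, the {\it conformal weight}. The $w_i$ are
distinct, except that two coincide when $N=2m$ and $\lambda_{m-1}>\lambda_m=0$
\cite{CGH}. Let $\#\cI$ be the number of distinct $w_i$ with $i\in\cI$.

An equivariant $X$ obeys $[\Sigma_{cd},X_{ab}]=\delta_{da}X_{cb}-\delta_{ca}X_{db}
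+\delta_{db}X_{ac}-\delta_{cb}X_{ad}$. Contracting, one finds as in \cite{CGH,SW}
\[
(X\Gamma)^t=-\Gamma X^t-(N-1)X^t-X+1_E\otimes\sum_cX_{cc}.
\]
Take $X=\Pi_i$, for which $\sum_cX_{cc}=d_i\equiv\dim V_i/\dim V$, and multiply by
$\Pi_j$. With $u_i=w_i+(N-1)/2$ we get $u_i+u_j\ne0$ and
\begin{equation}
\Pi_j\Pi_i^t=\frac{d_i}{u_i+u_j}\,\Pi_j\qquad(i\ne j). \label{cau}
\end{equation}
We now ask whether there is a Weitzenb\"ock formula involving only the imposed
gradients, that is, an operator
\begin{equation}
F=\sum_{i\in\cI}c_i\Pi_i\qquad\mbox{with}\qquad F+F^t=2. \label{wz}
\end{equation}
We claim that this happens exactly when $\#\cI\ge\#\cI'$. If (\ref{wz}) holds, then
by (\ref{cau}) the function $2-\sum_{i\in\cI}c_id_i/(z+u_i)$ vanishes at $z=u_j$ for
all $j\in\cI'$. It has at most $\#\cI$ zeros, so $\#\cI\ge\#\cI'$. Conversely,
transposition is a unitary involution of the span of all the $\Pi_i$, with the trace
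product. So (\ref{wz}) is solvable if the identity is orthogonal to every
$X=\sum_{j\in\cI'}c_j\Pi_j$ with $X^t=X$, that is, if $\sum c_jd_j=0$ for all such $X$.
By (\ref{cau}), $\sum_{j\in\cI'}c_jd_j/(z+u_j)$ vanishes at $z=u_i$ for all $i\in\cI$.
Unless it is identically zero it has fewer than $\#\cI'$ zeros. So it is zero if
$\#\cI\ge\#\cI'$, and $z\to\infty$ gives $\sum c_jd_j=0$.

By a {\it symmetrizer along $v$} we mean Hermitian forms $J(\xi)$ on $V$, linear in
the real vector $\xi$ and with $J(v)$ positive definite, such that for each $A$ the map
$\xi\otimes A'\mapsto J(\xi)[A,A']$ vanishes on $\bigoplus_{j\in\cI'}V_j$. This
says that the equations contain a symmetric hyperbolic subsystem for the time
direction $v$. In a local frame the current $J^a[A,A]$ of a solution of (\ref{ineq})
then has divergence $O(|A|^2)$, and so satisfies (\ref{cur}) with $\omega=v$. By the
conservation theorem, $\sigma$ is causal if it has a symmetrizer along every $v$.

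Suppose that (\ref{wz}) holds. Averaging $F$ with its adjoint, we may take the $c_i$
real. Then $F_{ab}-\delta_{ab}$ is skew in $a,b$ and anti-Hermitian. Since real
spatial vectors are imaginary combinations of $e_2,\dots,e_N$, the matrix $F(v,\xi)$
is Hermitian for real $\xi$, and $F(v,v)=1$. Thus
$J(\xi)[A,A']=\langle A,F(v,\xi)A'\rangle$ is a symmetrizer. Suppose instead that
$1\in\cI$. As $l\otimes A_\lambda\in V_1$, we can use
\[
J(\xi)[A,A']=\int\langle A,RA_\lambda\rangle\,
\langle R(l\otimes A_\lambda),\xi\otimes A'\rangle\,dR
=\int(\xi\cdot Rn)\,\langle A,RA_\lambda\rangle\langle RA_\lambda,A'\rangle\,dR,
\]
the integral being over the rotations ${\rm Spin}(N-1)$ that fix $v$. Here $J(v)$ is
positive definite because the $RA_\lambda$ span $V$. Indeed, the boosts in the plane
of $l$ and $n$ and the null rotations about $l$ preserve the line of $A_\lambda$, and
every Lorentz transformation is a product of these followed by a rotation.

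Finally, suppose that $\sigma$ is causal and $1\notin\cI$. We shall derive (\ref{wz})
from (\ref{rank}). Call a vector {\it primitive} if it is annihilated by the positive
root vectors of the ${\rm so}(N-2)$ fixing $l$ and $n$. For $i\ne1$, the primitive
vectors of weight $\lambda-\varepsilon_1$ in $V_i$ form a space of dimension at most
one. This is clear if $\lambda-\varepsilon_1$ is the highest weight of $V_i$.
Otherwise the top boost weight of $V_i$ is $\lambda_1$. Its eigenspace is an
irreducible ${\rm so}(N-2)$-module $U$, and the next eigenspace is a quotient of
$\mathbb C^{N-2}\otimes U$, which has no repeated summands. The space in question
contains $z_i=\Pi_i(n\otimes A_\lambda)$. Moreover $z_i\ne0$, because the product of a
lowest and a highest weight vector generates the tensor product of two
irreducible modules.

Let ${\cal Y}\subset V$ be the space of primitive vectors of weight
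$\lambda-2\varepsilon_1$. By the above, $\sigma_0{\cal Y}$ lies in the span of the $z_i$,
$i\in\cI$. Since $\sigma_0A_\lambda=0$, condition (\ref{rank}) shows that
$\sigma_1A_\lambda=\sum_{i\in\cI}z_i$ is not in $\sigma_0{\cal Y}$. Hence some
$\sum_{i\in\cI}c_iz_i$ is orthogonal to $\sigma_0{\cal Y}$ but not to
$\sigma_1A_\lambda$. For $F=\sum_{i\in\cI}c_i\Pi_i$ this means
\[
\langle A_1,F(n,n)A_\lambda\rangle=0\quad\mbox{for all }A_1\in{\cal Y},\qquad
\langle A_\lambda,F(l,n)A_\lambda\rangle\ne0 .
\]
But $F(n,n)A_\lambda\in{\cal Y}$, so it is zero. As $(n\otimes n)\otimes A_\lambda$
generates the product of $V$ with the trace-free symmetric tensors, the trace-free
symmetric part of $F_{ab}$ vanishes. By Schur's lemma $F+F^t$ is then a number $\mu$.
Now $F(l\otimes A_\lambda)=0$ gives $F(n,l)A_\lambda=0$, so
$\mu=\langle A_\lambda,F(l,n)A_\lambda\rangle\ne0$, and $2F/\mu$ solves (\ref{wz}).
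This completes the proof of the following

\smallskip

{\it Classification theorem: For a first order covariant equation on an irreducible
field, in any dimension $N\ge3$, the following are equivalent: the equation is
causal; it has a symmetrizer along every timelike vector; the twistor gradient is
imposed or $\#\cI\ge\#\cI'$. When the conformal weights are distinct, the last
inequality says that at least half of the gradients are imposed.}

\smallskip

This should be compared with the Riemannian case, where a minimal elliptic set never
contains more than two gradients, however large $p$ is \cite{Br}.

As an example take $N=4$ and a symmetric spinor with $m$ unprimed and $m'$ primed
indices. If $m>0=m'$ there are two gradients and either is enough, which recovers
the massless fields of \cite{BS}. If $m,m'>0$ there are four: the twistor gradient,
two curls and the divergence. The causal equations are those containing the
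twistor gradient or any two of the other three, except for the two curls alone when
$m=m'$. In particular one curl is never enough. Frauendiener and Sparling \cite{FS}
proved that the equations given by one curl, with $m=m'+1$, are well posed in Gevrey
classes. We now see that, for every $m'\ge1$, an arbitrarily small smooth matrix
potential destroys uniqueness for their smooth solutions. The same is true in every
dimension of the Rarita-Schwinger operator on $\gamma$-traceless vector-spinors, which
is one gradient out of at least three. Likewise, the spin-$3/2$ system that resisted
the method in \cite{BS} prescribes a single curl of its spinor $\chi_{ABA'}$, so no
superenergy tensor can handle its principal part for all couplings.

Our last example shows that giving up the dominant property is a real gain even for
linear covariant equations. By the classification, the system
\begin{equation}
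\nabla_{(A}{}^{A'}\varphi_{BC)A'}=0,\qquad\nabla^A{}_{(A'}\varphi_{B')AB}=0
\label{curls}
\end{equation}
is causal, and has currents quadratic in $\varphi$. We claim that, even in flat
spacetime, no dominant tensor which is quadratic in $\varphi$ alone and vanishes only
for $\varphi=0$ satisfies (\ref{div}) for all solutions with a common $h$. Suppose
there were one, and let $J^a=T^{ab\dots d}v_b\dots v_d$. Replacing $J(\varphi)$ by
$J(\varphi)+J(i\varphi)$, we get at a given point Hermitian forms $J(\xi)$ which are
non-negative for future-pointing null $\xi$ and positive definite for future-pointing
timelike $\xi$. Solutions linear in the coordinates have an arbitrary value and
arbitrary twistor and divergence parts at that point. So (\ref{div}) forces $J$ to
annihilate these parts, as in the definition of a symmetrizer.

Write spinors as polynomials in a dyad $o,\iota$ and its conjugate. Let
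$l=o\bar o$, $n=\iota\bar\iota$, $m=o\bar\iota$, $\bar m=\iota\bar o$, and
$\varphi_0=o^2\bar o$, $\varphi_1=o\iota\bar o$, $\varphi_2=o^2\bar\iota$,
$\varphi_3=o\iota\bar\iota$. The twistor part contains $l\otimes\varphi_0$ and its
lowerings $2l\otimes\varphi_1+\bar m\otimes\varphi_0$ and
$l\otimes\varphi_2+m\otimes\varphi_0$. Pairing these with suitable $\varphi_i$ and
conjugating, we get $J(l)[\varphi_0,\cdot\,]=0$ and
\[
J(m)[\varphi_0,\varphi_1]=-2J(l)[\varphi_1,\varphi_1],\qquad
J(\bar m)[\varphi_0,\varphi_2]=-J(l)[\varphi_2,\varphi_2].
\]
The divergence part contains
$l\otimes\varphi_3-m\otimes\varphi_1-\bar m\otimes\varphi_2+n\otimes\varphi_0$.
Pairing it with $\varphi_0$ gives
\[
2J(l)[\varphi_1,\varphi_1]+J(l)[\varphi_2,\varphi_2]+J(n)[\varphi_0,\varphi_0]=0 .
\]
All three terms are non-negative, so $J(l+n)[\varphi_0,\varphi_0]=0$, a contradiction.
Thus for (\ref{curls}) one must either allow spacelike currents or, as in (e), include
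derivatives of the field.

\smallskip

In conclusion, causal propagation of a covariant equation under all couplings is
decided by the rank condition (\ref{rank}). It is equivalent to the divergence
condition for a tensor containing finitely many derivatives of the field, and, for
first order equations on irreducible fields, to symmetric hyperbolicity in every time
direction. Three limits of these results should be kept in mind. First, they concern
uniqueness and not existence, which may be obstructed by Buchdahl-type constraints.
Second, the counterexamples use complex fields, although the positive statements apply
to real fields too. Third, an equation violating (\ref{rank}) may still be causal for a
special coupling. This happens when differentiation yields further equations, as the
mass terms do for the massive fields of \cite{BS}, and the criterion should then be
applied to the enlarged system.

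If those further equations contain external fields in their principal part, as in the
Velo-Zwanziger problem \cite{VZ}, the symbol is no longer covariant in our sense. The
conservation theorem is still available there, and it would be interesting to know
whether it also has a converse in that setting.

\begin{thebibliography}{99}
\bibitem{HE} S.W. Hawking and G.F.R. Ellis, {\it The Large Scale Structure of
Space-Time} (Cambridge University Press, 1973).
\bibitem{Ca} B. Carter, Energy dominance and the Hawking Ellis vacuum conservation
theorem, arXiv:gr-qc/0205010.
\bibitem{Mi} E. Minguzzi, The vacuum conservation theorem, arXiv:1406.5915.
\bibitem{BS} G. Bergqvist and J.M.M. Senovilla, On the causal propagation of fields,
{\it Class. Quantum Grav.} {\bf 16} (1999) L55.
\bibitem{S1} J.M.M. Senovilla, Super-energy tensors, {\it Class. Quantum Grav.}
{\bf 17} (2000) 2799.
\bibitem{Ge} R. Geroch, Partial differential equations of physics,
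arXiv:gr-qc/9602055.
\bibitem{S2} J.M.M. Senovilla, Symmetric hyperbolic systems for a large class of
fields in arbitrary dimension, arXiv:gr-qc/0607120.
\bibitem{MW} E. March and J.O. Weatherall, Minimally-coupled quasilinear symmetric
hyperbolic systems, naturally, arXiv:2610.39107.
\bibitem{Ab} F. Abalos, A necessary condition for strong hyperbolicity of general
first order systems, arXiv:1707.05011.
\bibitem{AR} F. Abalos and O. Reula, On necessary and sufficient conditions for strong
hyperbolicity in systems with constraints, arXiv:1811.05558.
\bibitem{Br} T. Branson, Stein-Weiss operators and ellipticity, {\it J. Funct. Anal.}
{\bf 151} (1997) 334.
\bibitem{Ho} L. H\"ormander, {\it Linear Partial Differential Operators} (Springer,
1963), chapters V and VIII.
\bibitem{CGH} D.M.J. Calderbank, P. Gauduchon and M. Herzlich, Refined Kato
inequalities and conformal weights in Riemannian geometry, arXiv:math/9909116.
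\bibitem{SW} U. Semmelmann and G. Weingart, The Weitzenb\"ock machine,
arXiv:math/0702031.
\bibitem{FS} J. Frauendiener and G.A.J. Sparling, On a class of consistent linear
higher spin equations on curved manifolds, arXiv:gr-qc/9511036.
\bibitem{VZ} G. Velo and D. Zwanziger, {\it Phys. Rev.} {\bf 186} (1969) 1337.
\end{thebibliography}

\end{document}
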